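# A short proof of the stability of the spectral gap for the multi-species Boltzmann operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondesan, Boudin, Briant and Grec proved that the spectral gap inequality for the linearized Boltzmann operator of a mixture persists, up to an error of order $\varepsilon$, when each species is given its own bulk velocity $\varepsilon u_i$. We prove their estimate, for all $\varepsilon>0$ and with a closed-form constant, from one Cauchy–Schwarz inequality on the space of collisions and one Gaussian integral. No Carleman representation or kernel estimate is needed. We also determine the exact dependence of the constant on the total density.

## 1. Introduction

### Setting

Consider $N$ species with masses $m_i>0$ and densities $c_i>0$, and let $n=\sum_i c_i$. For $\varepsilon>0$ and $u_1,\dots,u_N\in\mathbb R^3$, put

$$
\mu_i(v)=c_i\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|v|^2/2},\qquad M_i(v)=\mu_i(v-\varepsilon u_i).
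$$

The $u_i$ may depend on $(t,x)$. All estimates are pointwise in these variables, which we suppress.

For $f,g:\mathbb R^3\to\mathbb R^N$, the bilinear collision operator is

$$
Q(f,g)_i(v)=\sum_j\int_{\mathbb R^3\times\mathbb S^2}B_{ij}(r,\omega\cdot\sigma)\big[f_i(v')g_j(v_*')-f_i(v)g_j(v_*)\big]\,d\sigma\,dv_* .
$$

Here $v-v_*=r\omega$ with $r\ge0$ and $\omega\in\mathbb S^2$, and

$$
V=\frac{m_iv+m_jv_*}{m_i+m_j},\qquad v'=V+\frac{m_j\,r\sigma}{m_i+m_j},\qquad v_*'=V-\frac{m_i\,r\sigma}{m_i+m_j}.
$$

The two linearized operators are

$$
Lf=Q(\mu,f)+Q(f,\mu),\qquad L^\varepsilon f=Q(M,f)+Q(f,M).
$$

The kernels satisfy assumptions (H1)–(H4) of [1]:

- $B_{ij}=B_{ji}=C^\Phi_{ij}\,r^\gamma b_{ij}(\cos\theta)$, with $C^\Phi_{ij}>0$, $\gamma\in[0,1]$ and $\cos\theta=\omega\cdot\sigma$;
- $0<b_{ij}\le C_b|\sin\theta\cos\theta|$ and $b_{ij}'\le C_b$ almost everywhere;
- $\inf_{\sigma_1,\sigma_2\in\mathbb S^2}\int_{\mathbb S^2}\min\{b_{ii}(\sigma_1\cdot\sigma),b_{ii}(\sigma_2\cdot\sigma)\}\,d\sigma>0$.

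Set

$$
\kappa=\max_{i,j}\,C^\Phi_{ij}\int_{\mathbb S^2}b_{ij}(\omega\cdot\sigma)\,d\sigma<\infty .
$$

With $\langle v\rangle=(1+|v|^2)^{1/2}$, define

$$
\langle f,g\rangle=\sum_i\int\frac{f_ig_i}{\mu_i}\,dv,\qquad \|f\|_\gamma^2=\sum_i\int\langle v\rangle^\gamma\,\frac{f_i^2}{\mu_i}\,dv .
$$

Let $H$ and $H_\gamma\subset H$ be the corresponding Hilbert spaces. The kernel of $L$ is the $(N+4)$-dimensional space of functions $(\psi_i\mu_i)_i$ with $\psi_i=\alpha_i+m_i(\beta\cdot v+\tau|v|^2)$. Let $\pi$ be the orthogonal projection onto it in $H$, and write $f^\perp=f-\pi f$.

The theorem is stated in terms of the equilibrium spectral gap of Briant and Daus [2, Theorem 2.1(i)]. This is a constant $\lambda_L>0$ such that

$$
\langle Lf,f\rangle\le-\lambda_L\|f^\perp\|_\gamma^2\qquad(f\in H_\gamma).\tag{1}
$$

As in [1], we take (1) as given. We use no other result from the literature.

### The theorem

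Following [1], put

$$
\mathcal R_i=1+\varepsilon|u_i|\exp\Big(\frac{4m_i}{1-\delta}\,\varepsilon^2|u_i|^2\Big),\qquad A=\max_i\big\{c_i^{1-\delta}|u_i|\,\mathcal R_i\big\}.
$$

Let $m_-$ and $m_+$ be the smallest and largest masses.

**Theorem 1.** *Let $\delta\in[\frac12,1)$ and*

$$
C=C_0\,n^\delta,\qquad C_0=8\kappa\,(m_++7)\sqrt{N(1+3/m_-)} .
$$

*For all $\varepsilon>0$, all $u_1,\dots,u_N\in\mathbb R^3$ and all $f\in H_\gamma$,*

$$
\langle L^\varepsilon f,f\rangle\le-\big(\lambda_L-C\varepsilon A\big)\|f^\perp\|_\gamma^2+C\varepsilon A\,\|\pi f\|_\gamma^2.\tag{2}
$$

This is the estimate of [1, Theorem 3.2], which is proved there for $\delta$ above a threshold $\bar\delta\ge\frac12$. The degenerate case $f\in H\setminus H_\gamma$, where $\|f^\perp\|_\gamma=\infty$, is covered by the remark at the end of Section 2.

**Dependence on the densities.** The statement in [1] asks that, for a suitably chosen $\delta$, the constant depend only on $N$, the masses, the kernels and $\delta$. The precise situation is as follows.

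- If $n\le1$, in particular when the total density is normalized to one, then $C_0$ works for all compositions and all $\delta\in[\frac12,1)$.
- For arbitrary $n$, the choice $\delta=1-\frac1{n+2}$ gives $n^\delta\le\frac1{1-\delta}$. Then (2) holds with the constant $C_0/(1-\delta)$, which has the required form, although $\delta$ now depends on $n$.
- If $\delta$ is fixed independently of $n$, no constant works for all densities. Proposition 4 shows that the factor $n^\delta$ is necessary. In Step 3 of the proof in [1], a factor $c_j^\delta$ coming from $\int|v-v_*|^\gamma\mu_j(v_*)^\delta\,dv_*$ is absorbed into the constant.

### Previous proofs and what is new

The proof in [1] writes $L^\varepsilon=L+(L^\varepsilon-L)$, as we do. It then bounds $|M_i-\mu_i|$ pointwise by a multiple of $\mu_i^\delta$ and treats four terms separately, using six lemmas. The gain terms require:

- Carleman representations over hyperplanes and spheres;
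- two pointwise kernel bounds, whose proofs are referred to [2];
- two weighted $L^1$ estimates, with a separate argument for unequal masses.

Bondesan and Briant [3] extended the estimate to perturbed densities. Chen, Jiang and Luo [4, Lemma 4.4] extended it to perturbed temperatures, following [3] and again working with integral kernels. I know of no earlier proof of (2) that avoids such kernels.

Our observation is that $M-\mu$ should be measured in the same Hilbert norm as $f$. The four terms then become instances of one elementary bound on $Q$, in which the masses play no special role. The size of $M-\mu$ is controlled by an exact Gaussian integral.

The technique is classical. Weighted $L^2$ bounds on $Q$ for one species go back at least to Golse, Perthame and Sulem [5], and bounds of this kind control the nonlinear term for mixtures in [3]. For one species, Liu, Yang, Yu and Zhao [6] used such a bound to transfer coercivity between nearby Maxwellian weights. What is new here is the resulting short proof of the full estimate (2), its closed-form constant, and the sharp dependence on $n$.

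Section 2 contains the whole proof of Theorem 1. Section 3 gives two complements that the proof does not use.

## 2. Proof of Theorem 1

**Lemma 2.** *For all $f,g,h\in H_\gamma$,*

$$
|\langle Q(f,g),h\rangle|\le2\kappa\,\|\mu\|_\gamma\|f\|_\gamma\|g\|_\gamma\|h\|_\gamma .
$$

*Proof.* On the set of collisions $(i,j,v,v_*,\sigma)$, consider the measure

$$
d\rho=\frac{B_{ij}(r,\omega\cdot\sigma)}{\mu_i(v)\mu_j(v_*)}\,d\sigma\,dv_*\,dv,
$$

with counting measure in $i,j$. In the coordinates $(V,r,\omega,\sigma)$ we have $dv_*\,dv=r^2\,dV\,dr\,d\omega$. The product $\mu_i(v)\mu_j(v_*)$ depends only on $V$ and $r$, because

$$
m_i|v|^2+m_j|v_*|^2=(m_i+m_j)|V|^2+\frac{m_im_j}{m_i+m_j}\,r^2 .
$$

Hence the swap $\omega\leftrightarrow\sigma$, which sends $(v,v_*)$ to $(v',v_*')$, preserves $\rho$. Composition with it, written $F\mapsto F'$, is an isometry of $L^2(\rho)$.

Write $f\otimes g$ for the function $f_i(v)g_j(v_*)$. Since $r\le|v|+|v_*|\le\langle v\rangle\langle v_*\rangle$, we have $\int B_{ij}\,d\sigma\le\kappa\langle v\rangle^\gamma\langle v_*\rangle^\gamma$, and so

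$$
\|f\otimes g\|_{L^2(\rho)}\le\sqrt\kappa\,\|f\|_\gamma\|g\|_\gamma.\tag{3}
$$

By the definition of $Q$ and the Cauchy–Schwarz inequality, which also gives absolute convergence,

$$
|\langle Q(f,g),h\rangle|=\Big|\int\big[(f\otimes g)'-f\otimes g\big]\,(h\otimes\mu)\,d\rho\Big|\le2\,\|f\otimes g\|_{L^2(\rho)}\,\|h\otimes\mu\|_{L^2(\rho)} .
$$

Apply (3) to both factors. ∎

**Lemma 3.** *We have*

$$
\|\mu\|_\gamma^2\le n\Big(1+\frac3{m_-}\Big),\qquad \|M-\mu\|_\gamma^2\le\sum_i(m_i+7)\,c_i\,\varepsilon^2|u_i|^2\,e^{m_i\varepsilon^2|u_i|^2}.
$$

*Proof.* We use $\langle v\rangle^\gamma\le\langle v\rangle^2$. Fix $i$ and put $a=\varepsilon u_i$, $s=m_i|a|^2$ and $k=1+3/m_i$. For every $z\in\mathbb R^3$,

$$
\int\langle v\rangle^2\mu_i(v-z)\,dv=c_i\,(k+|z|^2).
$$

Taking $z=0$ and summing over $i$ gives the first bound. Completing the square gives

$$
\frac{(M_i-\mu_i)^2}{\mu_i}(v)=e^s\mu_i(v-2a)-2\mu_i(v-a)+\mu_i(v).
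$$

Since $e^s-1\le se^s$ and $ks=(m_i+3)|a|^2$, it follows that

$$
\int\langle v\rangle^2\,\frac{(M_i-\mu_i)^2}{\mu_i}\,dv=c_i\big[k(e^s-1)+(4e^s-2)|a|^2\big]\le(m_i+7)\,c_i|a|^2e^s .
$$

Sum over $i$. ∎

*Proof of Theorem 1.* Put $\eta=4\kappa\|\mu\|_\gamma\|M-\mu\|_\gamma$. By bilinearity,

$$
L^\varepsilon f=Lf+Q(M-\mu,f)+Q(f,M-\mu).
$$

Thus (1) and Lemma 2 give

$$
\langle L^\varepsilon f,f\rangle\le-\lambda_L\|f^\perp\|_\gamma^2+\eta\|f\|_\gamma^2.\tag{4}
$$

As $\|f\|_\gamma^2\le2\|f^\perp\|_\gamma^2+2\|\pi f\|_\gamma^2$, it remains to check that $2\eta\le C\varepsilon A$.

With $s_i=m_i\varepsilon^2|u_i|^2$, we have

$$
e^{s_i}\le1+m_i\varepsilon^2|u_i|^2e^{s_i}\le(m_i+7)\,\mathcal R_i^2 .
$$

Also $\sqrt{nc_i}\le n^\delta c_i^{1-\delta}$, because $c_i\le n$ and $\delta\ge\frac12$. Lemma 3 therefore yields

$$
2\eta\le C_0\,\varepsilon\max_i\big\{\sqrt{nc_i}\,|u_i|\,\mathcal R_i\big\}\le C_0\,n^\delta\varepsilon A .\qquad∎
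$$

**Remark.** The natural domain of the Dirichlet form is $H_\gamma$. For general $f\in H$, interpret the left side of (2) as

$$
\limsup_{\ell\to\infty}\,\langle L^\varepsilon f^\ell,f^\ell\rangle,\qquad f^\ell=f\,\mathbf 1_{|v|\le\ell}.
$$

By Lemma 2, this agrees with the usual value on $H_\gamma$. We have $\pi f^\ell\to\pi f$ in the finite-dimensional space $\ker L$, and hence $\|(f^\ell)^\perp\|_\gamma\to\|f^\perp\|_\gamma\in[0,\infty]$. Passing to the limit gives (2) for every $f\in H$, with the convention $0\cdot\infty=0$.

## 3. Two complements

### The factor $n^\delta$ is necessary

**Proposition 4.** *Fix the masses, the kernels, the fractions $c_i/n$, and the numbers $\delta\in(0,1)$ and $\varepsilon>0$. There are pairwise distinct velocities $u_i$ and a number $C_1>0$ such that, for every $n>0$, any constant $C$ for which (2) holds on $H_\gamma$ satisfies $C\ge C_1n^\delta$.*

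*Proof.* First take $n=1$ and $u_1=\dots=u_N\ne0$. Conservation of momentum and energy gives $(M\otimes M)'=M\otimes M$, so $Q(M,M)=Q(\mu,\mu)=0$. For $f=M-\mu$, bilinearity gives

$$
L^\varepsilon f+Lf=2Q(M,M)-2Q(\mu,\mu)=0 .
$$

The ratio $f_i/\mu_i$ is not a polynomial, so $f^\perp\ne0$. By (1),

$$
D:=\langle L^\varepsilon f,f\rangle=-\langle Lf,f\rangle>0 .
$$

Keep this $f$ fixed. By dominated convergence, $M\in H_\gamma$ depends continuously on the $u_i$. By Lemma 2, we can therefore move the $u_i$ slightly so that they are pairwise distinct and $D=\langle L^\varepsilon f,f\rangle$ is still positive.

Now multiply all densities by $n$, and multiply $f$ by $\sqrt n$. The norms $\|f^\perp\|_\gamma$ and $\|\pi f\|_\gamma$ are unchanged, while $D$ becomes $nD$ and $A$ becomes $n^{1-\delta}A$. Dropping the nonpositive term containing $\lambda_L$ from (2), we obtain

$$
nD\le C\,n^{1-\delta}\varepsilon A\,\big(\|f^\perp\|_\gamma^2+\|\pi f\|_\gamma^2\big),
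$$

where $D$, $A$ and the norms are those at total density one. This is the claim. ∎

### Other backgrounds, and the kernel of $L^\varepsilon$

The proof of (4) does not use the form of $M$. For any $G\in H_\gamma$, it applies to

$$
L_Gf=Q(G,f)+Q(f,G),\qquad \eta=4\kappa\|\mu\|_\gamma\|G-\mu\|_\gamma .
$$

This covers Maxwellians in which each species has its own density, its own velocity and its own temperature $T_i\in(0,2)$.

The authors of [1] note that they could not determine $\ker L^\varepsilon$. A standard perturbation argument now gives its dimension, together with a coercivity estimate that has no error term.

**Corollary 5.** *Suppose $\eta<\lambda_L$. For each $f\in H_\gamma$ there is a unique $\Pi f\in H_\gamma$ with $L_G\Pi f=0$ and $\pi\Pi f=\pi f$. The kernel of $L_G$ in $H_\gamma$ has dimension $N+4$, and*

$$
\langle L_Gf,\,f-\Pi f\rangle\le-(\lambda_L-\eta)\,\|f-\Pi f\|_\gamma^2 .
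$$

*By Lemma 3, this applies to $L^\varepsilon$ when $\varepsilon\max_i|u_i|$ is small.*

*Proof.* Let $\phi=(\psi_i\mu_i)_i\in\ker L$ and $F\in H_\gamma$. The swap $\omega\leftrightarrow\sigma$ and the exchange of the two particles give the usual conservation laws:

$$
\langle Q(F,F),\phi\rangle=\frac12\sum_{i,j}\int B_{ij}F_i(v)F_j(v_*)\big[\psi_i(v')+\psi_j(v_*')-\psi_i(v)-\psi_j(v_*)\big]\,d\sigma\,dv_*\,dv=0 .
$$

By polarization, $\langle L_Gf,\phi\rangle=0$ for all $f\in H_\gamma$.

Let $X=\{h\in H_\gamma:\pi h=0\}$, a closed subspace with $H_\gamma=X\oplus\ker L$. On $X$, the bilinear form $-\langle L_Gh,g\rangle$ is bounded by Lemma 2. It is coercive with constant $\lambda_L-\eta$ by (4). The Lax–Milgram theorem gives a unique $h\in X$ such that

$$
\langle L_Gh,g\rangle=\langle L_Gf,g\rangle\qquad\text{for all }g\in X .
$$

Both sides vanish for $g\in\ker L$, so this condition is equivalent to $L_Gh=L_Gf$. Thus $\Pi f=f-h$ exists and is unique, and $\pi$ maps $\ker L_G$ bijectively onto $\ker L$. Finally,

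$$
\langle L_Gf,h\rangle=\langle L_Gh,h\rangle\le-(\lambda_L-\eta)\|h\|_\gamma^2 .\qquad∎
$$

## References

1. A. Bondesan, L. Boudin, M. Briant, B. Grec, *Stability of the spectral gap for the Boltzmann multi-species operator linearized around non-equilibrium Maxwell distributions*, Commun. Pure Appl. Anal. 19 (2020); arXiv:1811.08350. Numbering and comments refer to the arXiv text of November 2018.
2. M. Briant, E. S. Daus, *The Boltzmann equation for a multi-species mixture close to global equilibrium*, Arch. Ration. Mech. Anal. 222 (2016); arXiv:1601.00326.
3. A. Bondesan, M. Briant, *Stability of the Maxwell–Stefan system in the diffusion asymptotics of the Boltzmann multi-species equation*, Comm. Math. Phys. 382 (2021); arXiv:1910.08357.
4. X. Chen, N. Jiang, Y.-L. Luo, *The non-isothermal Maxwell–Stefan asymptotics of the multi-species Boltzmann equations*, arXiv:2508.03311 (2025).
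5. F. Golse, B. Perthame, C. Sulem, *On a boundary layer problem for the nonlinear Boltzmann equation*, Arch. Ration. Mech. Anal. 103 (1988).
6. T.-P. Liu, T. Yang, S.-H. Yu, H.-J. Zhao, *Nonlinear stability of rarefaction waves for the Boltzmann equation*, Arch. Ration. Mech. Anal. 181 (2006).
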